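\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\F{\mathcal{F}}
\def\S{\mathcal{S}}
\def\LL{\mathcal{L}}

\begin{document}

\title[Summability of Fredholm modules on fractals]{Fredholm Modules on
P.C.F. Self-Similar Fractals: an Elementary Proof of their Summability.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a construction of Cipriani and Sauvageot, a regular harmonic structure
on a post critically finite fractal determines a Fredholm module $(F,\H)$.
We give a short proof that this module is $(d_S,\infty)$--summable, where
$d_S$ is the spectral dimension. The proof uses the Leibniz rule and a
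count of the cells of a given size, and it bounds each singular value of
$[F,a]$ explicitly. We also recover the properties of the $d_S$-energy
functional, and show on the Sierpinski gasket that the exponent cannot be
lowered.
\end{abstract}

\maketitle

\section{Introduction and statement of the results.}

A {\it Fredholm module} over a compact space $K$ consists of a
representation of $C(K)$ on a Hilbert space $\H$ and of a self-adjoint
unitary $F$ which commutes with the representation modulo compact
operators. The notion goes back to the abstract elliptic operators of
M. Atiyah [At]. In the quantized calculus of A. Connes [C] the commutator
$[F,a]$ stands for the differential of $a$, and the decay of its singular
values $s_k([F,a])$ measures a dimension: the module is {\it densely
$(d,\infty)$--summable} if $s_k([F,a])=O(k^{-1/d})$ for all $a$ in a dense
subalgebra.

\vskip0.2truecm\noindent
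F. Cipriani and J.-L. Sauvageot [CS2] attached such a module to every
regular harmonic structure on a post critically finite (p.c.f.)
self-similar set. The Dirichlet form $(\E,\F)$ of the structure can be
written $\E[a]=\|\partial a\|^2$ for a derivation $\partial:\F\to\H$ [CS1],
and $F$ is the reflection in the range of $\partial$. Their main theorem
[CS2, Theorem 3.8] asserts that $(F,\H)$ is a Fredholm module and that
$[F,a]\in\LL^{(d_S,\infty)}$ for every $a\in\F$, where $d_S$ is the {\it
spectral dimension}.

\vskip0.2truecm\noindent
The argument of [CS2] expands in the eigenfunctions of a laplacian. It
combines a heat kernel bound with the fractal Weyl law to estimate the
Schatten norms of order $p>d_S$, and it reaches $p=d_S$ through a Tauberian
lemma. M. Ionescu, L.G. Rogers and A. Teplyaev [IRT, Section 3] shortened
and generalized this argument. They also pointed out that it only yields
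$\sum_{k\le n}s_k([F,a])^{d_S}=O(\log n)$, which is weaker than the
assertion. The same paper has a second approach, for finitely ramified
sets, which rests on a Hodge type decomposition of $\H$ into piecewise
harmonic components and which also detects summability below $d_S$.

\vskip0.2truecm\noindent
Here we prove directly that
\begin{equation}\label{main}
s_k([F,a])\le c\,\E[a]^{1/2}\,k^{-1/d_S}\qquad a\in\F\, ,\quad k\ge 1\, ,
\end{equation}
with an explicit constant $c$. The idea is to make functions vanish at $n$
well spread points of $K$. This changes $[F,a]$ by an operator of rank less
than $2n$, and what is left has Hilbert-Schmidt norm $O(n^{-1/(2d_H)})$,
where $d_H$ is the similarity dimension of the resistance weights. The
$n$-th singular value of the remainder is smaller by a further factor
$n^{-1/2}$, and $\frac12+\frac1{2d_H}=\frac1{d_S}$. The whole proof consists
of Lemma \ref{net} and Theorem \ref{sum}. It involves no measure, laplacian,
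heat kernel or Tauberian theorem, and no description of the structure of
$\H$.

\vskip0.2truecm\noindent
Both ingredients have been used before. The use of the Leibniz rule to
estimate a Hilbert-Schmidt norm comes from [CS2, Theorem 3.3], where the
functions vanish on the boundary of $K$ only. Bounding eigenvalues by means
of a net of $n$ points is a known device in the theory of positive definite
kernels: see T. K\"uhn [K\"u] and F. Cobos - T. K\"uhn [CK] for bounds in
terms of covering numbers, and G. Santin - R. Schaback [SS] (also [St,
Section 1]) for the bound on the tail of the trace by an interpolation
error. Our contribution is to put the two together.

\vskip0.2truecm\noindent
One point in the statement needs care. In the abstract and introduction of
[CS2], $d_S$ is the spectral exponent of the natural self-similar measure of
the harmonic structure, and this is its meaning here. The wording of [CS2,
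Theorem 3.8] also allows the exponent $d_S(\mu)$ of any other self-similar
measure $\mu$. Read in that way the statement is false: we show in Section 4
that on the Sierpinski gasket it fails for every self-similar measure except
the natural one. Numbered references to [CS2] and [IRT] are to the arXiv
versions.

\section{Dirichlet forms and derivations on P.C.F. Self-Similar Sets}

This section fixes the notation and lists the standard facts which enter the
definition of the module. Functions and Hilbert spaces are real. The complex
case follows by taking real and imaginary parts.

Let $\bigl(K,\S,\{F_i:i\in\S\}\bigr)$, with $\S=\{1,\dots,N\}$ and $N\ge2$,
be a connected p.c.f. self-similar structure with boundary $V_0$ [Ki, Chapter
1]. For a word $w\in W_m:=\S^m$ put $F_w:=F_{w_1}\circ\dots\circ F_{w_m}$ and
call $K_w:=F_w(K)$ a {\it cell}. The empty word corresponds to $K$ itself.
Each cell $K_w$ is the union of its subcells $K_{wi}$, $i\in\S$. The finite
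sets $V_m:=\bigcup_{w\in W_m}F_w(V_0)$ increase to a dense subset of $K$, and
\begin{equation}\label{overlap}
K_w\cap K_{w'}\subset F_w(V_0)\cap F_{w'}(V_0)\qquad w\ne w'\in W_m\, .
\end{equation}

\begin{defn}{\bf (Regular harmonic structures)}
Let $\E_D$ be the energy of a connected electrical network on $V_0$, with
Laplacian $D$. Let $\mathbf r=(r_1,\dots,r_N)$ with $0<r_i<1$, and set
$r_w:=r_{w_1}\cdots r_{w_m}$. The pair $(D,\mathbf r)$ is a {\it regular
harmonic structure} if each of the forms
$\E^{(m)}[u]:=\sum_{w\in W_m}r_w^{-1}\E_D[u\circ F_w]$, defined on functions
on $V_m$, is the minimum of $\E^{(m+1)}$ over the extensions of $u$ to
$V_{m+1}$. One then puts $\E[u]:=\lim_m\E^{(m)}[u]$ and
$\F:=\{u\in C(K):\E[u]<\infty\}$.
\end{defn}

We fix such a structure from now on.

\begin{prop}{\bf [Ki, Sections 3.1--3.3] (The energy form)}\label{form}
\begin{enumerate}
\item[i)] $\F$ is a dense unital subalgebra of $C(K)$. The form $\E$ vanishes
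exactly on the constants and makes $\F/\mathbb R$ a Hilbert space.
\item[ii)] A function $u\in C(K)$ is in $\F$ if and only if all the
$u\circ F_i$ are, and then $\E[u]=\sum_{i\in\S}r_i^{-1}\E[u\circ F_i]$. In
particular $\E[u\circ F_w]\le r_w\E[u]$ for every word $w$.
\item[iii)] There is $\rho<\infty$ such that $|u(x)-u(y)|^2\le\rho\,\E[u]$
for all $u\in\F$ and $x,y\in K$.
\end{enumerate}
\end{prop}

Property iii) is only a geometric series. Indeed, by ii) the oscillation of
$u$ on $F_w(V_1)$ is at most a constant times $(r_w\E[u])^{1/2}$, and a point
of $V_m$ is linked to $V_0$ through one such set for each word length
$0,\dots,m-1$.

For a nonempty finite set $X\subset K$ we write
$\F_X:=\{u\in\F:u|_X=0\}$, and $\F_0:=\F_{V_0}$. By i) and iii), $\F_X$ is a
Hilbert space under $\E$.

\begin{prop}{\bf [CS1] (The derivation)}\label{der}
There are a Hilbert space $\H$, a unital representation of $C(K)$ on $\H$ by
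self-adjoint operators with $\|b\xi\|\le\|b\|_\infty\|\xi\|$, and a linear
map $\partial:\F\to\H$ such that
\[
\partial(ab)=a\,\partial b+b\,\partial a\, ,\qquad
\|\partial a\|^2=\E[a]\qquad a,b\in\F\, .
\]
The vectors $b\,\partial a$, with $a,b\in\F$, span a dense subspace of $\H$.
\end{prop}

The left and right actions of [CS1] coincide here because $\E$ is strongly
local (see [IRT, Section 2]).

\begin{defn}{\bf (Spectral dimension)}
Define $d_H>0$ and $d_S\in(0,2)$ by
\begin{equation}\label{dim}
\sum_{i\in\S}r_i^{d_H}=1\, ,\qquad \frac1{d_S}=\frac12+\frac1{2d_H}\, .
\end{equation}
\end{defn}

For the self-similar probability measure $\mu$ with weights $\mu_i>0$, the
{\it spectral exponent} $d_S(\mu)$ is the solution $d$ of
$\sum_i(r_i\mu_i)^{d/2}=1$. The weights $\mu_i=r_i^{d_H}$ define the {\it
natural} measure, for which $d_S(\mu)=d_S$.

\vskip0.2truecm\noindent
Singular values are numbered $s_1\ge s_2\ge\dots$, and $\|\cdot\|_p$ is the
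norm of the Schatten class $\LL^p$. We write $T\in\LL^{(d,\infty)}$ when
$s_k(T)=O(k^{-1/d})$. For $d>1$ this is the interpolation ideal of [C, IV.2],
and for $d=1$ it is contained in the ideal so denoted there. We shall use two
elementary inequalities:
\begin{equation}\label{sv}
s_{n+l}(A+B)\le s_n(B)\quad\text{if }\ {\rm rank}\,A\le l\, ,\qquad\qquad
s_n(B)\le n^{-1/2}\|B\|_2\, .
\end{equation}

\section{Summability of the Fredholm Module of a Harmonic Structure.}

\begin{defn}{\bf [CS2] (The symmetry)}
Let $P$ be the orthogonal projection of $\H$ onto $\partial\F$, which is
closed by Proposition \ref{form} i). Set $P^\perp:=1-P$ and $F:=P-P^\perp$.
\end{defn}

The geometry of $K$ enters the main proof only through the next lemma. Put
$r_*:=\min_i r_i$ and $C:=\rho/r_*$.

\begin{lem}\label{net}
For every $n\ge1$ there is a nonempty set $X\subset K$ of at most $n$ points
such that
\[
\|u\|_\infty^2\le C\,n^{-1/d_H}\,\E[u]\qquad u\in\F_X\, .
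\]
\end{lem}

\begin{proof}
Start from the cell $K$, and keep replacing any cell $K_w$ such that
$r_w>n^{-1/d_H}/r_*$ by its $N$ subcells. Since all $r_i<1$, this ends with a
finite cover of $K$ by cells satisfying
\[
n^{-1/d_H}\le r_w\le n^{-1/d_H}/r_*\, .
\]
By \eqref{dim} each replacement preserves $\sum_w r_w^{d_H}$, so this sum
equals $1$ and the cover has at most $n$ cells. Form $X$ by choosing a point
in each of them. If $u\in\F_X$ and $K_w$ is in the cover, then $u\circ F_w$
vanishes somewhere, and Proposition \ref{form} gives
$\sup_{K_w}u^2\le\rho\,\E[u\circ F_w]\le\rho\,r_w\E[u]$.
\end{proof}

\begin{thm}{\bf (Fredholm property and $(d_S,\infty)$--summability)}\label{sum}
For every regular harmonic structure on a p.c.f. self-similar set, $(F,\H)$
is a Fredholm module over $C(K)$ and $[F,a]\in\LL^{(d_S,\infty)}$ for all
$a\in\F$. More precisely, \eqref{main} holds with
$c=4\cdot3^{1/d_S}C^{1/2}$.
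\end{thm}

\begin{proof}
Fix $a\in\F$ and $n\ge1$. Take $X$ as in Lemma \ref{net}, put
$\varepsilon:=Cn^{-1/d_H}$, and let $Q$ be the projection onto
$\partial\F_X$. Since $\F_X+\mathbb R$ has codimension at most $n-1$ in $\F$,
the projection $P-Q$ has rank at most $n-1$.

Let $u_1,\dots,u_m\in\F_X$ be $\E$-orthonormal and set $g:=\sum_ju_j^2$. For
fixed $x\in K$, the function $u:=\sum_ju_j(x)u_j\in\F_X$ satisfies
$u(x)=\E[u]=g(x)$. The lemma gives $g(x)^2\le\varepsilon g(x)$, so that
$g\le\varepsilon$ on $K$. By the Leibniz rule
$P^\perp(a\,\partial u_j)=-P^\perp(u_j\,\partial a)$, and therefore
\[
\sum_j\|P^\perp(a\,\partial u_j)\|^2\le\sum_j\|u_j\,\partial a\|^2
=(g\,\partial a\,|\,\partial a)\le\varepsilon\,\E[a]\, .
\]
As the orthonormal family is arbitrary,
$\|P^\perp aQ\|_2^2\le\varepsilon\,\E[a]$.

Now $[F,a]=2(T^*-T)$, where
\[
T:=P^\perp aP=P^\perp a(P-Q)+P^\perp aQ\, .
\]
Hence $[F,a]=A+B$ with ${\rm rank}\,A\le2n-2$ and
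$\|B\|_2\le4(\varepsilon\,\E[a])^{1/2}$. In particular $[F,a]$ is compact,
and by \eqref{sv} and \eqref{dim}
\[
s_{3n-2}([F,a])\le n^{-1/2}\|B\|_2\le 4\,C^{1/2}\,\E[a]^{1/2}\,n^{-1/d_S}\, .
\]
Given $k\ge1$, take $n=\lceil k/3\rceil$. Then $3n-2\le k\le3n$, and
\eqref{main} follows.

Finally $F=F^*$ and $F^2=1$. Since $\F$ is dense in $C(K)$ and
$\|[F,a]\|\le2\|a\|_\infty$, the commutator is compact for every $a\in C(K)$.
\end{proof}

\begin{rem}
Self-similarity served only to prove Lemma \ref{net}, and finite ramification
was not used. Suppose that a local resistance form lives on a space which is
compact in the resistance metric and is covered by $O(t^{-d})$ balls of radius
$t$. The centres of the balls provide the sets $X$, and the same proof gives
$[F,a]\in\LL^{(2d/(d+1),\infty)}$ for every $a$ of finite energy.
\end{rem}

The other results of [CS2] follow quickly. Recall from [C, IV.2] that a {\it
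Dixmier trace} is a trace given on positive operators of $\LL^{(1,\infty)}$
by a suitable generalized limit
$\tau_\omega(T)=\lim_\omega(\log n)^{-1}\sum_{k\le n}s_k(T)$. The {\it
$d_S$-energy functional} of [CS2] is
\[
\Phi_\omega(a):=\tau_\omega\bigl(|[F,a]|^{d_S}\bigr)\qquad a\in\F\, .
\]

\begin{cor}{\bf (Schatten norms and Dixmier traces)}
For all $a\in\F$, all $p>d_S$ and every Dixmier trace,
\[
{\rm Trace}\bigl(|[F,a]|^p\bigr)\le\frac{p\,c^p}{p-d_S}\,\E[a]^{p/2}\, ,
\qquad \Phi_\omega(a)\le c^{d_S}\,\E[a]^{d_S/2}\, .
\]
\end{cor}

\begin{proof}
Raise \eqref{main} to the power $p$ or $d_S$ and sum over $k$, using
$\sum_kk^{-p/d_S}\le p/(p-d_S)$ and $\sum_{k\le n}k^{-1}\le1+\log n$.
\end{proof}

Up to the value of the constants, these are the bounds of [CS2, Theorems 3.6
and 3.9]. Those bounds display the Dirichlet laplacian $H_D$ of the natural
measure, but by the Weyl law of [KL] the quantity ${\rm Trace}(H_D^{-p/2})$ is
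comparable to $(p-d_S)^{-1}$ for $d_S<p\le2$, and $\tau_\omega(H_D^{-d_S/2})$
is a finite positive number.

\vskip0.2truecm\noindent
For the conformal invariance we follow the idea of [CS2, Theorem 3.12], and
keep track of an error of finite rank. Given $m\ge1$, let
$\widetilde\H:=\bigoplus_{w\in W_m}\H$, $\widetilde P:=\bigoplus_wP$, and
$\widetilde a:=\bigoplus_w a\circ F_w$ for $a\in\F$.

\begin{lem}\label{cells}
There is an isometry $U:\H\to\widetilde\H$ such that, for all $a\in\F$,
\[
U\partial a=\bigoplus_wr_w^{-1/2}\,\partial(a\circ F_w)\, ,\qquad
Ua=\widetilde a\,U\, .
\]
Moreover
$\bigoplus_w\partial\F_0\subset U\partial\F\subset\bigoplus_w\partial\F$.
\end{lem}

\begin{proof}
The Leibniz rule gives, for $a,b,a',b'\in\F$,
\[
2\,(b\,\partial a\,|\,b'\partial a')
=\E(a,bb'a')+\E(bb'a,a')-\E(bb',aa')\, .
\]
Apply Proposition \ref{form} ii), iterated and polarized, to the three terms
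on the right. This shows that
$b\,\partial a\mapsto\bigoplus_wr_w^{-1/2}(b\circ F_w)\,\partial(a\circ F_w)$
preserves inner products. It therefore extends to an isometry $U$, for which
the two identities and the second inclusion are clear. Given functions
$u_w\in\F_0$, by \eqref{overlap} there is $u\in C(K)$ with $u\circ F_w=u_w$
for all $w\in W_m$. Then $u\in\F$, which proves the first inclusion.
\end{proof}

\begin{thm}{\bf (Self-similar invariance of the $d_S$-energy)}
For all $a\in\F$,
\[
\Phi_\omega(a)=\sum_{i\in\S}\Phi_\omega(a\circ F_i)\, .
\]
\end{thm}

\begin{proof}
Take $m=1$ in Lemma \ref{cells}. The projection onto $U\partial\F$ is $UPU^*$.
Since $\partial\F_0$ has finite codimension in $\partial\F$, the operator
$\widetilde P-UPU^*$ has finite rank. From $Ua=\widetilde aU$ and its adjoint
we get $[UPU^*,\widetilde a]=U[P,a]U^*$. Hence
\[
\bigoplus_{i\in\S}[F,a\circ F_i]-U[F,a]U^*
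=2\,[\widetilde P-UPU^*,\widetilde a]
\]
has finite rank. By \eqref{sv}, the sums $\sum_{k\le n}s_k^{d_S}$ of
$\bigoplus_i[F,a\circ F_i]$ and of $[F,a]$ then differ by a bounded quantity.
Divide by $\log n$, pass to the generalized limit, and use the additivity of
$\tau_\omega$ over direct sums.
\end{proof}

\section{Optimality of the exponent on the Sierpinski gasket.}

This section is not needed for the proofs above. It shows that $d_S$ cannot
be replaced by the spectral exponent of another self-similar measure $\mu$.
Since $d_S/(2-d_S)=d_H$, H\"older's inequality gives
\[
\sum_i(r_i\mu_i)^{d_S/2}\le\Bigl(\sum_ir_i^{d_H}\Bigr)^{1-d_S/2}
\Bigl(\sum_i\mu_i\Bigr)^{d_S/2}=1\, ,
\]
with equality only if $\mu_i=r_i^{d_H}$ for all $i$. Thus $d_S(\mu)<d_S$
unless $\mu$ is the natural measure. As $\LL^{(d,\infty)}\subset\LL^p$ for
$p>d$, the next result excludes all these smaller exponents.

\begin{prop}{\bf (No summability below $d_S$ on the whole of $\F$)}
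Consider the standard harmonic structure of the Sierpinski gasket, for which
$N=3$, $r_i=3/5$ and $d_S=2\log3/\log5$. For every $p<d_S$ there is $a\in\F$
such that $[F,a]\notin\LL^p$.
\end{prop}

\begin{proof}
We first find $b,u\in\F_0$ with $b\,\partial u\notin\partial\F$. (That loops
in $K$ make the module nontrivial is known in general from [IRT].) The six
cells
\[
K_{13},\ K_{31},\ K_{32},\ K_{23},\ K_{21},\ K_{12}
\]
avoid $V_0$ and form a ring around the central hole: each meets its two
neighbours in one vertex and misses the other three cells. Let $u$ be $1$ at
the vertices of $K_{12}$, $0$ on the rest of $V_2$, and harmonic in each cell
$K_w$, $w\in W_2$. Define $b$ in the same way from $K_{13}$. Then $u$ is
constant on each of $K_{31},K_{32},K_{23},K_{12}$, while $b=0$ on $K_{21}$
and $b=1$ on $K_{13}$.

Suppose that $b\,\partial u=\partial f$ with $f\in\F$. Lemma \ref{cells} gives
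$(b\circ F_w)\,\partial(u\circ F_w)=\partial(f\circ F_w)$ for $w\in W_2$. So
$f$ is constant on the chain formed by the last five cells, and $f-u$ is
constant on $K_{13}$. This is impossible, because $u$ takes the values $0$
and $1$ at the two points where $K_{13}$ meets the chain. Hence
$\delta:=\|P^\perp(b\,\partial u)\|/\|\partial u\|$ is positive.

Now fix $m\ge1$, and let $a_m\in\F_0$ be defined by $a_m\circ F_w=b$ for all
$w\in W_m$. Then $\E[a_m]=5^m\E[b]$. Let $v$ range over the $3^m$-dimensional
space of functions such that $v\circ F_w=t_wu$ with $t_w\in\mathbb R$. The
isometry $U$ maps $P\H$ into $\widetilde P\widetilde\H$. Comparing distances
to these two subspaces, we get
\[
\|P^\perp(a_m\partial v)\|^2\ge\|\widetilde P^\perp U(a_m\partial v)\|^2
=\sum_wr_w^{-1}t_w^2\,\|P^\perp(b\,\partial u)\|^2=\delta^2\|\partial v\|^2\, .
\]
Since $[F,a_m]\partial v=-2P^\perp(a_m\partial v)$, at least $3^m$ singular
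values of $[F,a_m]$ are not smaller than $2\delta$.

As $d_S>1$, we may assume $p\ge1$. Suppose that $[F,a]\in\LL^p$ for all
$a\in\F_0$. The map $a\mapsto[F,a]$ is continuous from $(\F_0,\E)$ to the
operator norm, so the closed graph theorem gives a constant $M$ with
$\|[F,a]\|_p\le M\E[a]^{1/2}$ on $\F_0$. Taking $a=a_m$ we obtain
$2\delta\,3^{m/p}\le M\,5^{m/2}\E[b]^{1/2}$ for all $m$, which forces
$p\ge d_S$.
\end{proof}

\begin{thebibliography}{CS2}

\bibitem[At]{At} M.F. Atiyah, {\it Global theory of elliptic operators},
Proc. Internat. Conf. on Functional Analysis and Related Topics (Tokyo,
1969), Univ. of Tokyo Press, 1970, 21--30.

\bibitem[C]{C} A. Connes, {\it Noncommutative Geometry}, Academic Press, 1994.

\bibitem[CK]{CK} F. Cobos, T. K\"uhn, {\it Eigenvalues of integral operators
with positive definite kernels satisfying integrated H\"older conditions over
metric compacta}, J. Approx. Theory {\bf 63} (1990), 39--55.

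\bibitem[CS1]{CS1} F. Cipriani, J.-L. Sauvageot, {\it Derivations as square
roots of Dirichlet forms}, J. Funct. Anal. {\bf 201} (2003), 78--120.

\bibitem[CS2]{CS2} F. Cipriani, J.-L. Sauvageot, {\it Fredholm modules on
p.c.f. self-similar fractals and their conformal geometry}, Comm. Math. Phys.
{\bf 286} (2009), 541--558; arXiv:0707.0840 (July 2007).

\bibitem[IRT]{IRT} M. Ionescu, L.G. Rogers, A. Teplyaev, {\it Derivations and
Dirichlet forms on fractals}, J. Funct. Anal. {\bf 263} (2012), 2141--2169;
arXiv:1106.1450.

\bibitem[Ki]{Ki} J. Kigami, {\it Analysis on Fractals}, Cambridge Tracts in
Mathematics {\bf 143}, Cambridge University Press, 2001.

\bibitem[KL]{KL} J. Kigami, M.L. Lapidus, {\it Weyl's problem for the spectral
distribution of Laplacians on p.c.f. self-similar fractals}, Comm. Math. Phys.
{\bf 158} (1993), 93--125.

\bibitem[K\"u]{Kuhn} T. K\"uhn, {\it Eigenvalues of integral operators
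generated by positive definite H\"older continuous kernels on metric
compacta}, Indag. Math. {\bf 49} (1987), 51--61.

\bibitem[SS]{SS} G. Santin, R. Schaback, {\it Approximation of eigenfunctions
in kernel-based spaces}, Adv. Comput. Math. {\bf 42} (2016), 973--993;
arXiv:1411.7656.

\bibitem[St]{St} I. Steinwart, {\it A short note on the comparison of
interpolation widths, entropy numbers, and Kolmogorov widths},
arXiv:1606.05500.

\end{thebibliography}

\end{document}
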